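\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\G{\mathbb{G}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Sc{\mathcal{S}}
\def\Wc{\mathcal{W}}
\def\Kc{\mathcal{K}}
\def\Lc{\mathcal{L}}
\def\Pc{\mathcal{P}}
\DeclareMathOperator{\sgn}{sgn}

\title{Non-existence of strong solutions for smooth McKean--Vlasov\\ control problems and mean field games with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compactness methods produce optimal controls and equilibria for mean field models with common noise only in a weak sense, in which the flow of conditional laws need not be a function of the common noise. We show that this cannot be repaired by regularity, nondegenerate noise or convexity in the control. We first construct a McKean--Vlasov control problem with smooth coefficients, additive nondegenerate private and common noises and quadratic control cost that has no strong optimal control. The same construction gives a partially observed diffusion, controlled only through its drift, with no optimal control in the strict sense. We then construct mean field games with smooth couplings and additive noises that have weak equilibria but no strong one. The Hamiltonian can be $\frac12|p|^2$, or both noises can be nondegenerate. In all these examples, adding an independent public signal does not restore existence.
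\end{abstract}

\section{Introduction}

Suppose that a representative member of a large population evolves according to
\begin{equation}\label{dyn}
dX_t=b(X_t,\mu_t,\alpha_t)\,dt+\sigma\,dB_t+\sigma_0\,dW^0_t .
\end{equation}
Here $B$ is a private Brownian motion, $W^0$ is a Brownian motion shared by everyone, and $\mu_t$ is the conditional law of $X_t$ given $W^0$. A planner selects $\alpha$ in order to minimize
\begin{equation}\label{cost}
J(\alpha)=\E\Big[\int_0^T f(X_t,\mu_t,\alpha_t)\,dt+g(X_T,\mu_T)\Big].
\end{equation}
Pham and Wei \cite{PW} developed dynamic programming for this problem, with policies adapted to the common noise. Its value is now well understood: see \cite{DPT1} for the dynamic programming principle and \cite{BCEQTZ,BEHZ,ZTZ} for viscosity characterizations.

These results do not say whether the planner has an optimal policy. The verification theorem of \cite{PW} provides one when the Bellman equation has a smooth solution and the resulting feedback equation is well posed, as in the linear-quadratic case. In general, one only obtains a \emph{weak} optimal control \cite{DPT2}. It is adapted to an unspecified filtration for which $W^0$ is a Brownian motion, so a planner who observes $W^0$ may be unable to implement it.

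The same difficulty occurs in two neighbouring theories. For partially observed diffusions, which are one of the motivations of \cite{PW}, Fleming and Pardoux \cite{FP} obtained existence by enlarging the class of \emph{strict-sense} controls, those adapted to the observation, to a class of \emph{wide-sense} controls. For mean field games with common noise, Carmona, Delarue and Lacker \cite{CDL} proved that weak equilibria exist under mild conditions. \emph{Strong} equilibria, in which $\mu$ is adapted to $W^0$, are known under additional structure. Examples are monotonicity \cite{Ahu,CDLL,CDL}, submodularity \cite{Dia}, and an interaction through a mean that is itself driven by a nondegenerate noise \cite{Fog}. See \cite{CD} for a general account.

The counterexamples to strong existence that we know of rest on one of two features. In \cite[Section 5]{CDL} the coefficients are merely continuous, and the obstruction is already present in an uncontrolled stochastic differential equation. In Bene\v{s}, Karatzas and Rishel \cite{BKR} and in Cox and Robinson \cite{CR}, the control acts on the martingale part of the state or of its filter. Neither feature is present in the standard models, where the data are smooth, the noises are additive and the control enters the drift. To our knowledge, strong existence has remained open for these models. There is good reason to expect it, because for a finite-dimensional state with nondegenerate additive noise, every bounded measurable feedback yields a strong solution \cite{Ver}.

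The purpose of this paper is to prove that strong existence fails in all three theories. In each example, every solution contains a sequence of signs that becomes asymptotically independent of the entire common noise. The signs obey a recursion of the type introduced by Tsirelson \cite{Tsi,Yor}. The difficulty is that a forward equation with smooth coefficients cannot generate such a recursion. It has to be forced by optimality or by the equilibrium condition, and we use a different mechanism for each.

For control, we use the fact that a conical singularity of the value function is inherited at earlier times. A planner starting at a symmetric state must then break the symmetry immediately. We let the noise select the line along which the state can move, infinitely often near time $0$. Optimality dictates the direction of each move, and no adapted choice of directions is consistent. The reflection argument that identifies these directions is in the spirit of \cite{BKR}.

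This does not suffice for games, since the symmetric state remains an equilibrium. There we tune the equilibrium condition to be resonant to infinite order at time $0$. It then amplifies a smooth, infinitely flat forcing into a recursion of Tsirelson type. The phenomenon is related to the failure of topological fixed point theorems for random maps \cite{OO}.

Section 2 defines strong and weak solutions and states the results. Section 3 gives a criterion for non-adaptedness. Section 4 treats the two control problems, and Section 5 treats mean field games.

\section{Strong and weak formulations}

The horizon is $T=1$. We denote by $\Pc_2(\R^d)$ the quadratic Wasserstein space and by $\bar\mu$ the mean of $\mu$. Coordinates of vectors are written as superscripts. We set $\hat w=w/|w|$ for $w\ne0$, and $\sgn0=1$.

\medskip\noindent$\bullet$ \emph{Information.} A \emph{set-up} consists of a probability space with a filtration $\G=(\Gc_t)$ satisfying the usual conditions, a $\G$-Brownian motion $W^0$, a Brownian motion $B$ and an initial state $\xi$, such that $B$, $\xi$ and $\Gc_1$ are independent. The filtration $\G$ is the public information. A \emph{control} is a square integrable process, progressive for $\Gc_t\vee\sigma(\xi,B_s,s\le t)$. The law in \eqref{dyn} is $\mu_t=\Lc(X_t|\Gc_t)$. The set-up is \emph{strong} if $\G$ is the augmented filtration of $W^0$. We shall rule out a larger class.

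\begin{Definition}
Let $W$ be a Brownian motion with natural filtration $(\Fc^W_t)$. A process is \emph{driven by $W$} if there is a $\sigma$-field $\Sc$, independent of $W$, such that the process is adapted to the completion of $(\Fc^W_t\vee\Sc)$. A filtration is driven by $W$ if it is contained in such a completion.
\end{Definition}

The $\sigma$-field $\Sc$ may contain a public lottery drawn at time $0$, or the whole path of an independent public signal.

\medskip\noindent$\bullet$ \emph{McKean--Vlasov control.} We consider, in $\R^4$,
\begin{equation}\label{MKV}
dX_t=b(\mu_t)\alpha_t\,dt+dB_t+dW^0_t,\quad X_0=0,\qquad
J(\alpha)=\E\Big[\frac12\int_0^1|\alpha_t|^2dt+g(\mu_1)\Big],
\end{equation}
with controls valued in a closed ball $A\subset\R^2$.

\begin{Theorem}\label{thmMKV}
There exist a ball $A$, a bounded Lipschitz map $b:\Pc_2(\R^4)\to\R^{4\times2}$ that is a $C^\infty$ function of the mean and covariance, and a cost of the form $g(\mu)=\tilde g\big(\int k(x,\bar\mu)\,\mu(dx)\big)$ with $\tilde g,k\in C^\infty$, such that:
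\begin{itemize}
\item[(i)] the infimum of $J$ over strong set-ups equals its infimum over all set-ups, and the latter is attained;
\item[(ii)] the infimum is not attained in any set-up whose filtration is driven by $W^0$. In particular, there is no strong optimal control.
\end{itemize}
Both statements remain true if one only allows controls $\alpha_t=\mathsf a_t(X_t)$, where $\mathsf a$ is $\G$-progressive with values in the set of $R$-Lipschitz maps from $\R^4$ to $A$, and $R$ is the radius of $A$.
\end{Theorem}

With the last restriction, a strong set-up gives exactly the formulation of \cite{PW}, and the example satisfies the assumptions (H1)--(H2) of that paper.

\medskip\noindent$\bullet$ \emph{Partial observation.} Let the observation $Y$ and the signal noise $B$ be independent planar Brownian motions. We consider
\begin{equation}\label{PO}
dX_t=b(t,Y_t)u_t\,dt+dB_t,\quad X_0=0,\qquad
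J(u)=\E\Big[\frac12\int_0^1|u_t|^2dt-4\sqrt{1+|X_1|^2}\Big].
\end{equation}
This is a time-dependent model of the type studied in \cite{FP}, with zero sensor function. A control is \emph{wide-sense} if $(u,Y)$ is independent of $B$ and $Y$ is a Brownian motion in the filtration of $(u,Y)$. It is \emph{strict-sense} if it is adapted to $Y$.

\begin{Theorem}\label{thmPO}
There exist $b\in C_b^\infty([0,1]\times\R^2;\R^{2\times2})$ and a closed ball of control values such that \eqref{PO} has an optimal wide-sense control, the strict-sense and wide-sense infima coincide, and there is no optimal strict-sense control.
\end{Theorem}

\noindent$\bullet$ \emph{Mean field games.} Given a set-up and a continuous $\G$-adapted flow of measures $\mu$, a player minimizes
\begin{equation}\label{MFG}
\E\Big[\int_0^1\Big(\frac12|\alpha_t|^2+f(t,X_t,\mu_t)\Big)dt+g(X_1,\mu_1)\Big],\qquad
dX_t=b(t)\alpha_t\,dt+\sigma\,dB_t+\sigma_0\,dW^0_t,
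\end{equation}
with $X_0=\xi$. The flow $\mu$ is a \emph{weak equilibrium} if $\mu_t=\Lc(X_t|\Gc_t)$ for all $t$, for some optimal control. It is a \emph{strong equilibrium} if moreover it is adapted to $W^0$.

\begin{Theorem}\label{thmMFG}
In each of the following classes there is a game that has a weak equilibrium, but no weak equilibrium driven by $W^0$, and hence no strong equilibrium.
\begin{itemize}
\item[(a)] $d=6$, $b=\sigma=I_6$, $W^0$ is one-dimensional, $\xi=0$, and
\[
f=-x\cdot F(\bar\mu),\qquad g=-x\cdot G(\bar\mu),\qquad F,G\in C_b^\infty(\R^6;\R^6).
\]
\item[(b)] $d=1$, $b=1$, $\sigma=0$, $\sigma_0=1$, and $f,g$ are independent of time and bounded, with bounded derivatives of all orders in $(x,\mu)$.
\item[(c)] $d=6$, $\sigma=\sigma_0=I_6$, $b(t)$ is a smooth matrix of rank five, and $f,g$ are smooth with linear growth.
\end{itemize}
\end{Theorem}

\begin{Remark}
The examples concern one initial law, and we make no claim about generic data. In Theorem \ref{thmMKV} the matrix $b$ is degenerate. In Theorem \ref{thmMFG} one of the three matrices $b,\sigma,\sigma_0$ is degenerate, and it can be any one of them. We do not settle the case where all three are invertible.
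\end{Remark}

\section{A criterion for non-adaptedness}

Let $W$ be a Brownian motion in a filtration $(\Fc_t)$, and let $t_1>t_2>\dots$ decrease to $0$. Throughout the paper, \emph{a larger index corresponds to an earlier time}. Let $N_1,N_2,\dots$ be random variables with a common law $\pi$, where $N_k$ is a function of $(W_t-W_{t_{k+1}})_{t_{k+1}\le t\le t_k}$. Given a measurable kernel $q$ with values in $\{-1,1\}$, define an operator on $L^2(\pi)$ by
\[
Qm(\nu)=\int q(\nu,\nu')\,m(\nu')\,\pi(d\nu').
\]
The following is a version of Tsirelson's argument that tolerates summable errors.

\begin{Lemma}\label{lemT}
Assume that $\|Q^2\|<1$. Let $\epsilon_k$ be $\Fc_{t_k}$-measurable random signs such that
\begin{equation}\label{chain}
\sum_k\P\big[\epsilon_k\neq q(N_k,N_{k+1})\,\epsilon_{k+1}\big]<\infty .
\end{equation}
Then $\E[\epsilon_k|\Fc_0\vee\sigma(W)]\to0$ in $L^2$. Moreover, there is no $\sigma$-field $\Sc$ independent of $W$ such that every $\epsilon_k$ is $\Fc^W_{t_k}\vee\Sc$-measurable.
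\end{Lemma}

\begin{proof}
{\bf 1.} Let $\kappa_k$ be the $k$-th probability in \eqref{chain}, and set
\[
\Wc_n=\Fc_0\vee\sigma(W_t-W_{t_{n+1}},\,t\ge t_{n+1}),\qquad m_n=\E[\epsilon_n|\Fc_0\vee\sigma(N_n)].
\]
Since $N_n$ is independent of $\Fc_0$, we may view $m_n$ as an element of $L^2(\Fc_0;L^2(\pi))$, of norm at most $1$. The increments of $W$ after $t_{n+1}$ are independent of $\Fc_{t_{n+1}}$. Therefore
\[
\E\big[q(N_n,N_{n+1})\epsilon_{n+1}\,\big|\,\Wc_n\big]=(Qm_{n+1})(N_n).
\]
It follows that both $\E[\epsilon_n|\Wc_n]$ and $m_n$ are within $2\sqrt{\kappa_n}$ of $(Qm_{n+1})(N_n)$ in $L^2$. Using this twice gives $\limsup\|m_n\|\le\|Q^2\|\limsup\|m_n\|$. Hence $m_n\to0$, and then $\E[\epsilon_n|\Wc_n]\to0$.

{\bf 2.} Let $k<n$. Outside an event of probability at most $\sum_{j\ge k}\kappa_j$, the sign $\epsilon_k$ is the product of $\epsilon_n$ and the $\Wc_n$-measurable sign $\prod_{j=k}^{n-1}q(N_j,N_{j+1})$. Thus
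\[
\big\|\E[\epsilon_k|\Wc_n]\big\|_2\le\big\|\E[\epsilon_n|\Wc_n]\big\|_2+2\Big(\sum_{j\ge k}\kappa_j\Big)^{1/2}.
\]
The $\sigma$-fields $\Wc_n$ increase to $\Fc_0\vee\sigma(W)$. Letting $n\to\infty$ and then $k\to\infty$ proves the first assertion.

If $\Sc$ existed, we could apply that assertion in the filtration $(\Fc_t^W\vee\Sc)$. It would give $\epsilon_k\to0$ in $L^2$, which is impossible.
\end{proof}

\section{Control problems without a strong optimizer}

\subsection{A planar problem}

Let $\Phi:\R^2\to\R$ be smooth, convex, radial and $4$-Lipschitz, and assume that
\begin{equation}\label{Phi}
\Phi(y)-\Phi(0)>\tfrac12|y|^2\quad\text{for some }y .
\end{equation}
The function $\Phi_0(y)=4\sqrt{1+|y|^2}$ has these properties, and so does its convolution with the standard Gaussian law. In both cases $\Phi(y)\ge4|y|$ and $\Phi(0)\le4\sqrt3$, so \eqref{Phi} holds for $|y|=4$.

Put $\beta(w)=w/\sqrt{1+|w|^2}$. Fix $c_0\in C_c^\infty((\frac12,1))$ with $\int c_0^2=1$. For a smooth function $c\ge0$ supported in $[0,\frac14]$, to be chosen later, define a matrix $b(t,w)$ by
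\begin{equation}\label{gain}
b(t,w)a=c_0(t)\,a+c(t)\,a^1\beta(w),\qquad a\in\R^2 .
\end{equation}
Thus, before time $\frac14$, the control can only push along the line spanned by $w$. Let $W$ be a planar Brownian motion and set
\begin{equation}\label{U}
U(t,x,w)=\sup\E\Big[\Phi(x_1)-\frac12\int_t^1|a_s|^2ds\Big],\qquad
dx_s=b(s,W_s)a_s\,ds,\quad (x_t,W_t)=(x,w).
\end{equation}
The supremum runs over all filtrations $(\Fc_s)$ for which $W$ is a Brownian motion, and all square integrable progressive controls.

Since $\Phi$ is $4$-Lipschitz, truncating $a_s$ radially to
\begin{equation}\label{trunc}
|a_s|\le4\,|b(s,W_s)|
\end{equation}
does not decrease the reward. So \eqref{U} is a control problem with bounded Lipschitz coefficients, a compact convex control set, a drift that is linear in the control and a convex control cost. We use the following classical facts about such problems \cite{ENJ,ET,HL}:
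\begin{itemize}
\item the supremum is attained, and it equals the supremum over controls adapted to $W$;
\item $U$ is continuous and satisfies the dynamic programming principle;
\item an optimal control, conditioned on $\Fc_s$, is almost surely optimal from $(s,x_s,W_s)$.
\end{itemize}

\begin{Lemma}\label{lemsign}
The function $U$ is convex and $4$-Lipschitz in $x$, and
\begin{equation}\label{sym}
U(t,x,w)=U(t,-x,w)=U(t,Ox,Ow)\qquad\text{for every orthogonal matrix }O .
\end{equation}
Let $a$ be optimal and put $p_s=\E[\nabla\Phi(x_1)|\Fc_s]$. Then $p_s\in\partial_xU(s,x_s,W_s)$, and $ds\otimes d\P$-almost everywhere on $\{s\le\frac14\}$,
\begin{equation}\label{rule}
a^1_s=c(s)\,\beta(W_s)\cdot p_s,\qquad a_s^1\,(x_s\cdot W_s)\ge0 .
\end{equation}
\end{Lemma}

\begin{proof}
For a fixed control, the reward is convex and $4$-Lipschitz in $x$, so the same is true of $U$. The first identity in \eqref{sym} follows by changing $a$ into $-a$. For the second, replace $W$ by $OW$, and replace $a$ by $Oa$ after time $\frac12$.

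Perturbing an optimal control gives $a_s=b(s,W_s)^\top p_s$, which contains the first relation in \eqref{rule}. Using the same control after time $s$ from another point $x'$, and the convexity of $\Phi$, we get
\[
U(s,x',W_s)\ge U(s,x_s,W_s)+p_s\cdot(x'-x_s).
\]
Take $x'=x_s-2(x_s\cdot\hat W_s)\hat W_s$. The two values of $U$ are then equal, by \eqref{sym}. Hence $(p_s\cdot W_s)(x_s\cdot W_s)\ge0$.
\end{proof}

\subsection{Propagation of a conical singularity}

Define the one-sided derivative
\[
h(t,w;z)=\lim_{r\downarrow0}\frac{U(t,rz,w)-U(t,0,w)}{r}.
\]
As a function of $z$, it is convex, even, positively homogeneous and $4$-Lipschitz. In particular it is nonnegative. We say that $t$ is \emph{conical} if $h(t,\cdot\,;\cdot)$ is continuous and $h(t,w;z)>0$ for all $w$ and all $z\ne0$. This property depends only on the restriction of $c$ to $[t,1]$.

The time $\frac14$ is conical. Indeed,
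\[
U(\tfrac14,x,w)=\max_y\big[\Phi(x+y)-\tfrac12|y|^2\big]
\]
is radial in $x$ and does not depend on $w$. By \eqref{Phi}, for $x=0$ the maximum is attained on a circle of some radius $\varrho>0$, where $\nabla\Phi(y)=y$. Choosing $y$ on this circle in the direction of $x$ shows that $U(\frac14,x,w)\ge U(\frac14,0,w)+\varrho|x|$.

The next lemma describes the effect of a short, weak pulse of $c$ just before a conical time.

\begin{Lemma}\label{lemwin}
Let $c$ be given on $[t^*,1]$, where $t^*\in(0,\frac14]$ is conical. Let $\eta\in(0,\frac1{10})$, and let $\Kc\subset\R^2\setminus\{0\}$ be a closed annulus with nonempty interior. For all sufficiently small $\delta,\gamma>0$ the following holds. Put $s=t^*-\delta$ and $c=\gamma\varphi$ on $[s,t^*]$, where $0\le\varphi\in C_c^\infty((s,t^*))$ and $\int\varphi^2=1$. Consider any optimal control from $(s,x,w)$, with $w\in\Kc$ and $|x|\le\gamma^3$.
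\begin{itemize}
\item[(i)] With probability at least $1-\eta$, $x_{t^*}\neq0$ and $\hat x_{t^*}$ is within $\eta$ of $\hat w$ or of $-\hat w$.
\item[(ii)] If $x\ne0$ and $|\hat x\cdot\hat w|\ge\eta$, then with probability at least $1-\eta$, $x_{t^*}\neq0$ and $\hat x_{t^*}$ is within $\eta$ of $\sgn(x\cdot w)\,\hat w$.
\item[(iii)] If $t<s$ and $c=0$ on $[t,s]$, then $t$ is conical.
\end{itemize}
\end{Lemma}

\begin{proof}
Below, $o(1)$ tends to zero with $(\delta,\gamma)$, uniformly in $\varphi$, $w\in\Kc$, $x$ and the control. Put $\lambda=h(t^*,w;\beta(w))$. This number is at most $4$, and it is bounded away from $0$ for $w\in\Kc$.

{\bf 1.} Consider any control with $|a^1|\le4\gamma\varphi$ on $[s,t^*]$. By \eqref{rule}, this includes the optimal ones. Set $y=\gamma^{-1}\int_s^{t^*}\varphi\,a^1\,dr$. Then $|y|\le4$ and
\begin{equation}\label{disp}
\int_s^{t^*}|a_r|^2dr\ge\gamma^2y^2,\qquad
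\big|\gamma^{-2}x_{t^*}-y\beta(w)\big|\le\gamma+4\sup_{s\le r\le t^*}|W_r-w| .
\end{equation}
By convexity, the functions $\gamma^{-2}[U(t^*,\gamma^2z,w')-U(t^*,0,w')]$ decrease to $h(t^*,w';z)$ as $\gamma\downarrow0$. They are bounded by $4|z|$, and the convergence is locally uniform by Dini's theorem. Hence
\[
\gamma^{-2}\,\E\big[U(t^*,x_{t^*},W_{t^*})-U(t^*,0,W_{t^*})\big]=\lambda\,\E|y|+o(1).
\]
We compare an optimal control with $a=(\gamma\lambda\varphi,0)$, for which $y=\lambda$ and $\int|a|^2=\gamma^2\lambda^2$. Dynamic programming gives $\E[\lambda|y|-\frac12y^2]\ge\frac12\lambda^2-o(1)$, that is,
\begin{equation}\label{conc}
\E\big[(|y|-\lambda)^2\big]=o(1).
\end{equation}
Together with \eqref{disp}, this proves (i).

{\bf 2.} Suppose that $\hat x\cdot\hat w\ge\eta$; the other case of (ii) is symmetric. With probability $1-o(1)$, we have $x\cdot W_r>0$ and $W_r\cdot W_{r'}>0$ for all $r,r'\in[s,t^*]$. On this event, $x_r\cdot W_r$ stays positive on $[s,t^*]$. Indeed, if $\tau$ were its first zero, then \eqref{rule} would give $a^1\ge0$ almost everywhere before $\tau$, and therefore
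\[
x_\tau\cdot W_\tau=x\cdot W_\tau+\int_s^\tau c(r)\,a^1_r\,\beta(W_r)\cdot W_\tau\,dr>0 .
\]
So on this event $a^1\ge0$ almost everywhere on $[s,t^*]$, and $y\ge0$. Now (ii) follows from \eqref{disp} and \eqref{conc}.

{\bf 3.} Take $x=\varepsilon\hat w$ with $0<\varepsilon\le\gamma^3$, and an optimal control from this point. The previous steps give $\E y=\lambda+o(1)$. On the other hand, $y=\int\varphi^2\beta(W_r)\cdot p_r\,dr$ by \eqref{rule}. Hence
\[
\E y=\beta(w)\cdot\bar p+o(1),\qquad \bar p:=\E\nabla\Phi(x_1)\in\partial_xU(s,\varepsilon\hat w,w).
\]
For small $\delta,\gamma$ we thus have $\beta(w)\cdot\bar p\ge\lambda/2$, whatever the value of $\varepsilon$. Letting $\varepsilon\downarrow0$ yields $h(s,w;\hat w)>0$ for every $w\in\Kc$.

The function $h(s,w;\cdot)$ is convex and invariant under the reflection in the line $\R w$. Consequently $h(s,w;z)\ge|z\cdot\hat w|\,h(s,w;\hat w)$. If $c=0$ on $[t,s]$, then $U(t,z,w)=\E\,U(s,z,w+W_s-W_t)$, and dominated convergence gives
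\[
h(t,w;z)=\E\,h(s,w+W_s-W_t;z).
\]
The right-hand side is continuous in $(w,z)$ and positive for $z\ne0$. This proves (iii).
\end{proof}

\begin{Proposition}\label{propcore}
There is a smooth function $c$, vanishing to infinite order at $0$, such that no optimal control for $U(0,0,0)$ is driven by $W$.
\end{Proposition}

\begin{proof}
{\bf 1.} \emph{Choice of $c$.} Let $\eta_k=2^{-k}/10$ and $t_1=\frac14$. Suppose that $c$ has been defined on $[t_k,1]$ and that $t_k$ is conical. Choose an annulus $\Kc_k\subset\R^2\setminus\{0\}$ such that $\P[W_t\notin\Kc_k]\le\eta_k$ for all $t\in[t_k/2,t_k]$. Choose $\delta_k<t_k/2$, $\varphi_k$ and $\gamma_k\le1$ as in Lemma \ref{lemwin}, applied with $(t_k,\eta_k,\Kc_k)$. Finally choose $t_{k+1}<t_k/2$. Put
\[
s_k=t_k-\delta_k,\qquad w_k=W_{s_k},\qquad N_k=\frac{W_{t_k}-W_{t_{k+1}}}{|W_{t_k}-W_{t_{k+1}}|}.
\]
We take $\delta_k$ and $t_{k+1}$ so small that $\P[|\hat w_k-N_k|>\eta_k]\le\eta_k$. We take $\gamma_k$ so small that $\|\gamma_k\varphi_k\|_{C^k}\le2^{-k}$ and, for $k\ge2$, $8\gamma_k^2\le\gamma_{k-1}^3$. We set $c=\gamma_k\varphi_k$ on $[t_{k+1},t_k]$. By Lemma \ref{lemwin}(iii), $t_{k+1}$ is conical, so the induction continues. The resulting function $c=\sum_k\gamma_k\varphi_k$ is smooth and flat at $0$.

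{\bf 2.} \emph{The signs.} Let $a$ be optimal from $(0,0,0)$. By \eqref{rule},
\[
|x_{s_k}|=|x_{t_{k+1}}|\le4\sum_{j>k}\gamma_j^2\le\gamma_k^3 .
\]
We may therefore apply Lemma \ref{lemwin} conditionally on $\Fc_{s_k}$, on the event $\{w_k\in\Kc_k\}$. Put $\epsilon_k=\sgn(x_{t_k}\cdot N_k)$. By (i), with probability at least $1-3\eta_k$,
\begin{equation}\label{dir}
x_{t_k}\ne0\quad\text{and}\quad|\hat x_{t_k}-\epsilon_kN_k|\le2\eta_k .
\end{equation}
The $N_k$ are independent and uniform on the circle. So, outside an event of probability $O(\eta_k)$, the following hold: \eqref{dir} at the index $k+1$, $|\hat w_k-N_k|\le\eta_k$, and $|N_k\cdot N_{k+1}|\ge4\eta_k$. In that case $\hat x_{s_k}\cdot\hat w_k$ is within $2\eta_k$ of $\epsilon_{k+1}\,N_k\cdot N_{k+1}$. Part (ii) of the lemma then gives
\[
\P\big[\epsilon_k\ne\sgn(N_k\cdot N_{k+1})\,\epsilon_{k+1}\big]=O(\eta_k).
\]
For the kernel $q(\nu,\nu')=\sgn(\nu\cdot\nu')$, the operator $Q$ is convolution with $\sgn\cos$ on the circle. Its Fourier multipliers have modulus $2/(\pi|n|)$ for odd $n$ and vanish for even $n$. Thus $\|Q\|=2/\pi$. Since $\epsilon_k$ is determined by $a$ and $W$ up to time $t_k$, Lemma \ref{lemT} concludes the proof.
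\end{proof}

\subsection{McKean--Vlasov control and partial observation}

\begin{proof}[Proof of Theorem \ref{thmMKV}]
{\bf 1.} \emph{The model.} Take $\Phi=\Phi_0$, and let $b(t,w)$ be given by \eqref{gain} and Proposition \ref{propcore}. Put $\tilde b(t,w)=b(t,w)/\sqrt{\sinh t}$ for $0<t<1$, and $\tilde b=0$ for other $t$. Since $c$ is flat at $0$, $\tilde b$ is smooth with bounded derivatives.

Write $x=(x',x'')\in\R^2\times\R^2$, with $x''=(x^3,x^4)$, and split $B$, $W^0$ and $\bar\mu$ in the same way. Define
\[
b(\mu)=\begin{pmatrix}\tilde b\big(\mathrm{Var}_\mu(x^3),\bar\mu''\big)\\0\end{pmatrix},\qquad
g(\mu)=-\Phi\Big(e^{1/2}\int x'\sin(x^3-\bar\mu^3)\,\mu(dx)\Big).
\]
Let $A$ be the centred ball of radius $R=4e^{1/2}\sup|\tilde b|$. The mean and the standard deviation are Lipschitz on $\Pc_2$, and $\tilde b$ has compact support in $t$. Hence $b(\mu)$ is Lipschitz. The cost $g$ has linear growth, and it is locally Lipschitz with a constant that grows linearly. These are the conditions required in \cite{PW}.

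{\bf 2.} \emph{Reduction to the planar problem.} Put $W=(W^0)''$. For every control, $X''=B''+W$. Thus $\bar\mu''_t=W_t$ and $\mathrm{Var}_{\mu_t}(x^3)=t$. The process
\[
H_t=e^{t/2}\sin(X_t^3-\bar\mu_t^3)=e^{t/2}\sin B^3_t
\]
is a centred martingale, independent of $\Gc_1$ and $B'$, with $\E H_t^2=\sinh t$. Given a control $\alpha$, let $a$ be a progressive version of $\E[\alpha_tH_t|\Gc_t]/\sqrt{\sinh t}$. Then
\[
\E[X_1'H_1|\Gc_1]=\int_0^1\tilde b(t,W_t)\,\E[\alpha_tH_t|\Gc_t]\,dt=\int_0^1b(t,W_t)a_t\,dt=x_1 .
\]
Moreover $\E[|\alpha_t|^2|\Gc_t]\ge|a_t|^2$, by the Cauchy--Schwarz inequality. Therefore
\begin{equation}\label{red}
J(\alpha)\ge-\E\Big[\Phi(x_1)-\frac12\int_0^1|a_t|^2dt\Big]\ge-U(0,0,0).
\end{equation}

Conversely, let $a$ be $\G$-progressive and satisfy \eqref{trunc}. Then
\[
\alpha_t=\mathsf a_t(X_t),\qquad \mathsf a_t(x)=\frac{e^{t/2}\sin(x^3-W^1_t)}{\sqrt{\sinh t}}\;a_t,
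\]
is an $A$-valued, $R$-Lipschitz feedback, and it gives equality in the first inequality of \eqref{red}. Assertion (i), for both classes of controls, now follows from the facts listed after \eqref{trunc}.

{\bf 3.} \emph{Non-attainment.} If $\alpha$ is optimal, then $a$ is optimal for $U(0,0,0)$, by \eqref{red}. Suppose that $\Gc_t\subset\Fc_t^{W^0}\vee\Sc$, with $\Sc$ independent of $W^0$. Then $a$ is adapted to $\Fc^W_t\vee\Sc'$, where $\Sc'=\Sc\vee\sigma((W^0)')$ is independent of $W$. This contradicts Proposition \ref{propcore}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPO}]
Take $\Phi(y)=\E\,\Phi_0(y+B_1)$, the corresponding $b$ from \eqref{gain} and Proposition \ref{propcore}, and the centred ball of radius $4\sup|b|$. For a wide-sense control we have $X_1=x_1+B_1$, where $x_1=\int_0^1b(t,Y_t)u_t\,dt$ is independent of $B$. Thus $-J(u)$ is the reward in \eqref{U}, with $W=Y$ and $a=u$. The claims follow from the facts listed after \eqref{trunc} and from Proposition \ref{propcore}.
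\end{proof}

\section{Mean field games without a strong equilibrium}

When the costs are linear in the state, an equilibrium is described by a forward-backward system for the conditional mean; this reduction is standard, see e.g.\ \cite{CD,CDL}. Let $W$ be a real Brownian motion in a filtration $\G$, and let $\mathbf e_0$ be the first basis vector of $\R^6$. We consider
\begin{equation}\label{FB}
y_t=\int_0^tp_s\,ds+W_t\,\mathbf e_0,\qquad
p_t=\E\Big[G(y_1)+\int_t^1F(y_s)\,ds\,\Big|\,\Gc_t\Big].
\end{equation}

\begin{Proposition}\label{propFB}
There exist $F,G\in C_b^\infty(\R^6;\R^6)$, with vanishing first components, such that \eqref{FB} has a solution for some filtration $\G$, but no solution $y$, for any filtration, is driven by $W$.
\end{Proposition}

\subsection{Choice of the coefficients}

Fix $\psi\in C_c^\infty((\frac12,1))$ with $e^{1/2}(\|\psi\|_\infty+\|\psi'\|_{L^1})=1$. For $\theta\in\R$ and a continuous path $\omega$, set
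\[
S(\theta,\omega)=-\int_{1/2}^1\psi'(s)\,e^{s/2}\sin(\omega_s+\theta)\,ds .
\]
Then $|S|\le1$, $S$ is $1$-Lipschitz in $\theta$, and $S(\pi,\omega)=S(0,-\omega)=-S(0,\omega)$.

\begin{Lemma}\label{lemS}
Let $Z$ be a Brownian motion started from $0$ at time $\frac12$. Then
\[
\varpi(\eta):=\sup_\theta\P\big[|S(\theta,Z)|\le\eta\big]\longrightarrow0\qquad\text{as }\eta\downarrow0 .
\]
\end{Lemma}

\begin{proof}
Since $S$ is periodic and Lipschitz in $\theta$, it suffices by compactness to show that $\P[S(\theta,Z)=0]=0$ for each $\theta$.

Let $v\in C_c^\infty((\frac12,1))$ be nonzero, and write $Z=Z^\perp+\zeta v$, where $\zeta$ is a nondegenerate Gaussian variable independent of $Z^\perp$. The map $\zeta\mapsto S(\theta,Z^\perp+\zeta v)$ is analytic. It therefore either vanishes identically or has countably many zeros. So, almost surely on $\{S(\theta,Z)=0\}$, its derivative vanishes:
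\[
\int\psi'(s)\,e^{s/2}\cos(Z_s+\theta)\,v_s\,ds=0 .
\]
Let $v$ range over a countable dense family. We find that $\psi'(s)\cos(Z_s+\theta)=0$ for all $s$, almost surely on $\{S(\theta,Z)=0\}$. This identity has probability zero.
\end{proof}

We now choose the parameters, in the following order.

\medskip\noindent$\bullet$ \emph{Times.} Take $\eta_k\in(0,\frac12]$ with $\varpi(2\eta_k)\le2^{-k}$. Put $t_1=\frac14$, and take $t_{k+1}\le t_k/8$ so small that $\P[|W_{t_{k+1}}|>\eta_k\sqrt{t_k}]\le2^{-k}$. Set
\[
I_k=[t_k/2,t_k],\qquad \psi_k(t)=2^{-k}\psi(t/t_k),\qquad W^k_s=W_{t_ks}/\sqrt{t_k}.
\]

\noindent$\bullet$ \emph{Recording weights.} Take $0<\rho_k\le t_k^k$ with $\rho_{k+1}\le\eta_k\rho_k$. Fix $\chi\in C_c^\infty((\frac14,2))$ equal to $1$ on $[\frac12,1]$. For $i\in\{0,1\}$ put
\[
\Lambda_i(t)=\sum_{k\equiv i\ (\mathrm{mod}\ 2)}\rho_k\,\chi(t/t_k).
\]
The terms have disjoint supports, and $\Lambda_i$ is smooth and flat at $0$. On $I_k$, $\Lambda_i$ equals $\rho_k$ if $i\equiv k$, and it vanishes otherwise. We denote by $i_k\in\{0,1\}$ the parity of $k+1$.

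\medskip\noindent$\bullet$ \emph{Phases.} Fix a smooth function $\vartheta$ equal to $0$ on $[1,\infty)$ and to $\pi$ on $(-\infty,-1]$. Put
\[
\theta_k(r)=\vartheta\Big(\frac{2^{k+1}\,r}{\rho_{k+1}\eta_{k+1}}\Big),\qquad
n_k(t,w,r)=e^{t/(2t_k)}\sin\Big(\frac w{\sqrt{t_k}}+\theta_k(r)\Big).
\]

\noindent$\bullet$ \emph{Resonance.} Take a decreasing sequence $\Gamma_k\in(0,t_k^k]$ so small that the function $\Gamma_k\psi_k''(t)\,n_k(t,w,r)$ has $C^k(\R^3)$ norm at most $2^{-k}$. Choose a smooth function $\Gamma$ on $[0,1]$, flat at $0$, such that
\[
0<\Gamma\le1\ \text{ on }(0,1],\qquad \Gamma=\Gamma_k\ \text{ on }I_k,\qquad \Gamma=1\ \text{ near }1 .
\]
For this it suffices to pass from $\Gamma_{k+1}$ to $\Gamma_k$ on $[t_k/4,t_k/2]$ by a rescaling of one fixed profile.

\medskip
Finally, let $\mathsf s$ be a smooth $1$-Lipschitz function with bounded derivatives, such that $|\mathsf s|\le2$ and $\mathsf s(u)=u$ for $|u|\le1$. We name the coordinates $y=(w,\tau,x,e,r^0,r^1)$ and define
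\begin{equation}\label{FG}
\begin{aligned}
&G^\tau=1,\qquad G^x=\mathsf s(e),\qquad F^{r^i}=-\tfrac12\Lambda_i'''(\tau)\,x,\\
&F^e=\tfrac12\Gamma'''(\tau)\,x+\sum_k\Gamma_k\,\psi_k''(\tau)\,n_k(\tau,w,r^{i_k}).
\end{aligned}
\end{equation}
All other components are zero. The functions of $\tau$ in $F$ are extended by $0$ outside $[0,1]$. The factor $x$ stands for a function in $C_b^\infty(\R)$ that equals $x$ on $[-2,2]$. With these conventions $F,G\in C_b^\infty$.

\subsection{Solutions of the forward-backward system}

\begin{proof}[Proof of Proposition \ref{propFB}]
In Steps 1 to 4 we consider an arbitrary solution of \eqref{FB}. Clearly $w_t=W_t$ and $\tau_t=t$. Moreover
\[
x_t=\int_0^tM_s\,ds,\qquad M_t=\E[\mathsf s(e_1)|\Gc_t].
\]
Thus $|x_t|\le2$, and the cut-off in \eqref{FG} is inactive. We take $M$ c\`adl\`ag. Stochastic integrals and brackets are taken over $(0,t]$.

{\bf 1.} \emph{The records.} Let $\Lambda$ be smooth on $[0,1]$ and zero near $1$. Since $\E[x_s|\Gc_t]=x_t+(s-t)M_t$ for $s\ge t$, we have
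\[
\E\Big[-\frac12\int_t^1\Lambda'''(s)\,x_s\,ds\,\Big|\,\Gc_t\Big]=\frac12\big(\Lambda''(t)x_t-\Lambda'(t)M_t\big).
\]
Integrating by parts, the integral of this process from $0$ to $t$ is
\begin{equation}\label{ibp}
\tfrac12\Lambda'(t)x_t-\Lambda(t)M_t+\Lambda(0)M_0+\int_0^t\Lambda\,dM .
\end{equation}
Take $\Lambda=\Lambda_{i_k}$, which vanishes on $I_k$ and at $0$. We see that $r^{i_k}$ is constant on $I_k$, equal to the $\Gc_{t_k/2}$-measurable variable
\begin{equation}\label{Rk}
R_k=\int_0^{t_k/2}\Lambda_{i_k}\,dM .
\end{equation}

{\bf 2.} \emph{The variable $e$.} By Step 1, $n^k_t:=n_k(t,W_t,R_k)$ is a martingale on $I_k$. Define
\begin{equation}\label{Theta}
\Theta_t=\sum_k\int_{I_k\cap[0,t]}\psi_k\,dn^k,\qquad \zeta_k=S\big(\theta_k(R_k),W^k\big).
\end{equation}
Integrating by parts, the $k$-th term is bounded by $2^{-k}$, and its final value is $2^{-k}\zeta_k$. So $\Theta$ is a continuous martingale with $\Theta_0=0$ and $|\Theta|\le1$.

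The conditional expectation $\E[\int_t^1\psi_k''\,n^k\,ds|\Gc_t]$ equals $-\psi_k'(t)n^k_t$ for $t\in I_k$. It vanishes after $I_k$. It also vanishes before $I_k$, as one sees by conditioning first on $\Gc_{t_k/2}$. Hence the $k$-th term of the sum in \eqref{FG} contributes
\[
-\Gamma_k\int_{I_k}\psi_k'\,n^k\,dt=\int_{I_k}\Gamma\,d\Theta
\]
to $e_1$. Adding \eqref{ibp} for $\Lambda=1-\Gamma$ and $t=1$, we obtain
\begin{equation}\label{e1}
e_1=M_0+\int_0^1(1-\Gamma)\,dM+\int_0^1\Gamma\,d\Theta .
\end{equation}

{\bf 3.} \emph{Identification of $M$.} Put $D=M-\Theta$. By \eqref{e1},
\[
e_1-\Theta_1=D_0+\int_0^1(1-\Gamma)\,dD .
\]
Since $M_1=\mathsf s(e_1)$ and $\Theta_1=\mathsf s(\Theta_1)$, we have $|D_1|\le|e_1-\Theta_1|$. Squaring and taking expectations gives
\[
\E D_0^2+\E[D]_1\le\E D_0^2+\E\int_0^1(1-\Gamma)^2\,d[D].
\]
As $(1-\Gamma)^2<1$ on $(0,1]$, this forces $[D]_1=0$. Thus $M=M_0+\Theta$. Returning to \eqref{Rk} and \eqref{Theta}, we find the closed recursion
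\begin{equation}\label{rec}
\zeta_k=S\big(\theta_k(R_k),W^k\big),\qquad R_k=\sum_{l\ge0}2^{-(k+1+2l)}\,\rho_{k+1+2l}\,\zeta_{k+1+2l}.
\end{equation}

{\bf 4.} \emph{The signs.} Conditionally on $\Gc_{t_k/2}$, the variable $\zeta_k$ has the law of $S(\theta,Z)$ with $\theta=\theta_k(R_k)+W^k_{1/2}$. Therefore, whatever the value of $R_k$,
\[
\P[|\zeta_k|\le2\eta_k]\le2^{-k}.
\]
By \eqref{rec} and the choice of the $\rho_j$, we have $|2^{k+1}R_k/\rho_{k+1}-\zeta_{k+1}|\le\eta_{k+1}$. So on $\{|\zeta_{k+1}|>2\eta_{k+1}\}$, the phase $\theta_k(R_k)$ is $0$ if $\zeta_{k+1}>0$ and $\pi$ otherwise. On this event,
\[
\zeta_k=\sgn(\zeta_{k+1})\,S(0,W^k).
\]
Now put
\[
N_k=\sgn S\big(-W_{t_{k+1}}/\sqrt{t_k},\,W^k\big).
\]
This is a function of the increments of $W$ on $[t_{k+1},t_k]$. It is uniform on $\{-1,1\}$, because the value of $S$ is odd in these increments and has no atom at $0$. Since $S$ is $1$-Lipschitz in $\theta$,
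\[
\P\big[N_k\ne\sgn S(0,W^k)\big]\le\P\big[|S(0,W^k)|\le\eta_k\big]+\P\big[|W_{t_{k+1}}|>\eta_k\sqrt{t_k}\big]\le2\cdot2^{-k}.
\]
Hence the signs $\epsilon_k=\sgn\zeta_k$ satisfy \eqref{chain} with $q(\nu,\nu')=\nu$, for which $Q^2=0$. Moreover $\zeta_k=2^k(M_{t_k}-M_{t_k/2})$, where $M$ is the continuous derivative of $x$. So $\epsilon_k$ is determined by the path of $y$ up to time $t_k$. By Lemma \ref{lemT}, $y$ is not driven by $W$.

{\bf 5.} \emph{Existence.} For $n\ge1$, set $\zeta_j=0$ for $j>n$, and define $\zeta_n,\dots,\zeta_1$ successively by \eqref{rec}. The laws of $(W,(\zeta_k)_k)$ on $C([0,1])\times[-1,1]^{\mathbb N}$ are tight. Let us take a limit point. The relations \eqref{rec} are continuous, so they hold in the limit for every $k$. The independence between the increments of $W$ after $t_k$ and $\big((W_t)_{t\le t_k},(\zeta_j)_{j\ge k}\big)$ also passes to the limit.

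Let $\G$ be the usual augmentation of the filtration generated at time $t$ by $(W_s)_{s\le t}$ and by the $\zeta_j$ with $t_j\le t$. Then $W$ is a $\G$-Brownian motion. Define $\Theta$ by \eqref{Theta}, and put $M=\Theta$ and $x=\int M\,ds$. Define $r^0$, $r^1$ and then $e$ by their equations in \eqref{FB}. Step 1 shows that $r^{i_k}=R_k$ on $I_k$, and Step 2 then gives $e_1=\Theta_1$. Hence $\E[\mathsf s(e_1)|\Gc_t]=\Theta_t=M_t$, and \eqref{FB} is satisfied.
\end{proof}

\subsection{Realization as a game}

\begin{proof}[Proof of Theorem \ref{thmMFG}]
Let $F,G$ be as in Proposition \ref{propFB}, with components numbered $0,\dots,5$. In each case we define a continuous function $Y(t,\mu)$ with two properties. First, for every weak equilibrium, $y_t=Y(t,\mu_t)$ solves \eqref{FB}. Second, every solution of \eqref{FB} arises in this way, after independent noises are added to the probability space. The theorem then follows from Proposition \ref{propFB}. In each case $p$ denotes the process defined from $y$ by the second equation in \eqref{FB}.

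{\bf (a)} Take $\sigma_0=\mathbf e_0$, $W^0=W$ and $Y(\mu)=\bar\mu$. Given the flow $\mu$, the cost \eqref{MFG} equals
\[
\E\int_0^1\Big(\frac12|\alpha_t|^2-\alpha_t\cdot p_t\Big)dt,
\]
up to a term that does not depend on $\alpha$. The unique optimal control is $\alpha=p$. The conditional mean of the optimal state is then $\int_0^tp\,ds+W_t\mathbf e_0$. This gives both properties.

{\bf (b)} We represent the six coordinates by six distant subpopulations. Fix $\ell\in C_c^\infty((-\frac12,\frac12))$ with $\ell(u)=u$ for $|u|\le\frac14$. For $L>0$, put $\ell_L(u)=L\ell(u/L)$ and $z_j=(j-\frac52)L$, $j=0,\dots,5$. Let $\xi$ be uniform on these six points, and let $W^0=W$. Define
\[
u_j(\mu)=6\int\ell_L(x-\bar\mu-z_j)\,\mu(dx),\qquad
Y(\mu)=(\bar\mu+u_0,\ u_1-u_0,\ \dots,\ u_5-u_0),
\]
\[
f(x,\mu)=-\sum_j\ell_L(x-\bar\mu-z_j)\,F^j(Y(\mu)),\qquad
g(x,\mu)=-\sum_j\ell_L(x-\bar\mu-z_j)\,G^j(Y(\mu)).
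\]
There is a constant $C\ge\sup|F|\vee\sup|G|$, independent of $L$, such that $f$ and $g$ are $C$-Lipschitz in $x$. Truncating a control at the level $2C$ strictly lowers its cost, unless it is already bounded by $2C$. So only controls with $|\alpha|\le2C$ matter.

For such controls, and for a flow $\mu$ generated by such a control, $|X_t-\bar\mu_t-\xi|\le4C$. Take $L=16C$. A player starting from $z_j$ then remains in the region where the costs are linear in $x$, with slopes $-F^j(y_t)$ and $-G^j(y_1)$. As in (a), this player's unique optimal control is $p^j$, which is bounded by $2C$. For the flow generated by these controls,
\[
u_j(\mu_t)=\int_0^tp^j_s\,ds+W_t-\bar\mu_t .
\]
Since $p^0=0$, we obtain $Y(\mu_t)=\int_0^tp\,ds+W_t\mathbf e_0$. This gives both properties.

{\bf (c)} Let $b(t)=(\cosh t)^{-1/2}\,\mathrm{diag}(0,1,\dots,1)$. Let $\xi^0=\pm\pi/2$ with equal probabilities, and $\xi^j=0$ for $j\ge1$. Let $W$ be the first component of $W^0$. Put $\mathsf h(t,x,\mu)=e^{t/2}\sin(x^0-\bar\mu^0)$, and define
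\[
Y^0=\bar\mu^0,\qquad Y^j(t,\mu)=\int x^j\,\mathsf h(t,x,\mu)\,\mu(dx)\quad(j\ge1),
\]
\[
f=-\mathsf h(t,x,\mu)\;x\cdot F(Y(t,\mu)),\qquad g=-\mathsf h(1,x,\mu)\;x\cdot G(Y(1,\mu)).
\]
The coordinate $X^0$ is uncontrolled, so $\bar\mu^0_t=W_t$. Therefore
\[
H_t=\mathsf h(t,X_t,\mu_t)=e^{t/2}\sin(\xi^0+B^0_t)
\]
is a centred martingale, independent of $\Gc_1$ and of $B^1,\dots,B^5$, with $\E H_t^2=\cosh t$. Arguing as in (a), the unique optimal control is $\alpha_t=H_t\,p_t/\sqrt{\cosh t}$. For this control and $j\ge1$,
\[
\E[X^j_tH_t|\Gc_t]=\int_0^t\frac{\E H_s^2}{\cosh s}\,p^j_s\,ds=\int_0^tp^j_s\,ds .
\]
This gives both properties. Finally, a flow driven by $W^0$ is also driven by $W$, because the other components of $W^0$ can be included in $\Sc$.
\end{proof}

\begin{Remark}
Proposition \ref{propFB} is of independent interest for forward-backward stochastic differential equations, whose weak solutions were introduced in \cite{AM}. It gives a Markovian system with smooth Lipschitz coefficients, additive noise and bounded backward component that has a weak solution and no strong one. When the forward noise is nondegenerate, such systems have a unique strong solution \cite{Del}.
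\end{Remark}

\end{document}
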